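\documentclass[a4paper,12pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}
\newtheorem{question}{Question}
\DeclareMathOperator{\inter}{int}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K}
\newcommand{\cW}{\mathcal W}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}

\title{\bf Sharp threshold and classification of traveling waves\\ for periodic integral equations and epidemic models}
\author{Claude}
\date{Autonomous unpublished manuscript}

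\begin{document}
\maketitle

\begin{abstract}
We consider the Diekmann--Thieme epidemic equation in a periodic medium, with no symmetry or moment assumption on the kernel. We first find a necessary and sufficient condition for propagation, and determine the shape of the invaded region. This answers two questions of Ducasse. We then prove that generalized traveling waves of speed $c>0$ exist exactly when $c\ge c^\star(e)$, and that they are unique up to a time shift, including at the critical speed. More strongly, any non-zero entire solution that vanishes along the half-lines ahead of a moving hyperplane is such a wave. Finally, we transfer these results to a nonlocal SIR system.
\end{abstract}

\section{Introduction}

\subsection{Motivations: epidemics in periodic media}

Diekmann \cite{Di} and Thieme \cite{Th} described the geographical spread of a disease by the equation
\begin{equation}\label{cauchy}
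u(t,x)=\int_0^t\!\int_{\R^N}\Gamma(\tau,x,y)g(u(t-\tau,y))\,dy\,d\tau+f(t,x),\qquad t\ge0,\ x\in\R^N .
\end{equation}
Here $u\ge0$ is the accumulated force of infection and $f$ is the contribution of the initial outbreak. The kernel measures the effect at $x$ of an infection that occurred at $y$, a time $\tau$ earlier. Traveling waves are sought among the \emph{entire solutions}, by which we mean the non-negative solutions of
\begin{equation}\label{entire}
u(t,x)=\int_0^{\infty}\!\int_{\R^N}\Gamma(\tau,x,y)g(u(t-\tau,y))\,dy\,d\tau,\qquad t\in\R,\ x\in\R^N .
\end{equation}

For homogeneous kernels, thresholds and wave speeds are classical \cite{Di,Th,TZ}. Uniqueness of planar profiles goes back to Diekmann and Kaper \cite{DK}. For the critical speed, see \cite{CC,AGT} and the work of Faye, Roquejoffre and Zhang \cite{FRZ}.

The periodic case was studied by Ducasse \cite{Du}, whose results are our starting point. He assumes that $V(x,y):=\int_0^\infty\Gamma(\tau,x,y)\,d\tau$ satisfies a local $L^2$ bound, and that
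\begin{equation}\label{sym}
V(x,y)=\tilde V(x,y)a_1(x)a_2(y),\qquad \tilde V(x,y)=\tilde V(y,x),
\end{equation}
with $a_1,a_2$ positive, continuous and periodic. He then proves that the epidemic propagates if and only if a periodic principal eigenvalue $\lambda_1$ exceeds $1$. If $\Gamma$ also decays exponentially in $\tau$ and faster than every exponential in $x-y$, he constructs waves of speed $c>c^\star(e)$. Under a further condition on the dependence of $\Gamma$ on $\tau$, he excludes the speeds $c<c^\star(e)$. The critical speed and uniqueness are not treated there. Our purpose is to remove all these additional assumptions and to classify the waves.

\subsection{Connection with SIR models}

The main example is the heterogeneous version of Kendall's system,
\begin{equation}\label{sir}
\partial_tS=-\alpha(x)S\int_{\R^N}K(x,y)I(t,y)\,dy,\qquad \partial_tI=-\partial_tS-\mu(x)I .
\end{equation}
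If $S_0$ is the density of susceptibles before the outbreak, the function $u=\ln(S_0/S)$ solves \eqref{cauchy} or \eqref{entire} with
\begin{equation}\label{sirker}
g(a)=1-e^{-a},\qquad \Gamma(\tau,x,y)=\alpha(x)K(x,y)S_0(y)e^{-\mu(y)\tau}.
\end{equation}
Condition \eqref{sym} holds when $K$ is symmetric. It typically fails when transmission has a preferred direction, as for a pathogen carried by wind or water.

\subsection{Propagation and generalized traveling waves}

We use the definitions of \cite{Du}. The second is a special case of a notion due to Berestycki and Hamel \cite{BH}.

\begin{definition}
Let $u$ solve \eqref{cauchy} and let $u_\infty=\lim_{t\to\infty}u(t,\cdot)$. The epidemic \emph{propagates} if $\liminf_{|x|\to\infty}u_\infty(x)>0$. It \emph{fades out} if $\lim_{|x|\to\infty}u_\infty(x)=0$.
\end{definition}

\begin{definition}
An entire solution $u$ is a \emph{traveling wave} connecting $0$ to $U(x)$, with direction $e\in\mathbb S^{N-1}$ and speed $c>0$, if $u\to0$ uniformly as $x\cdot e-ct\to+\infty$ and $u-U\to0$ uniformly as $x\cdot e-ct\to-\infty$.
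\end{definition}

No monotonicity or periodicity is required of a wave. We address two questions.

\begin{question}\label{q1}
What decides propagation for a general kernel, and for which kernels is it $\lambda_1$?
\end{question}

\begin{question}\label{q2}
What are all the traveling waves?
\end{question}

Both parts of Question \ref{q1} are left open at the end of Section 2 of \cite{Du}, after an example in which $\lambda_1=2$ and the epidemic does not propagate.

\subsection{Results of the paper}

\subsubsection{General hypotheses}

Periodic means $\Z^N$-periodic, and $C_{per}$ is the space of continuous periodic functions. The following hypotheses are in force everywhere.
\begin{itemize}
\item[(H1)] $g$ is bounded, Lipschitz and non-decreasing on $[0,\infty)$, $g(0)=0$, and $\kappa(a):=g(a)/a$ is strictly decreasing. Moving a constant from $g$ to $\Gamma$, we normalize $\kappa(0):=g'(0)=1$.
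\item[(H2)] $\Gamma\ge0$ is Borel, $\Gamma(\tau,x+k,y+k)=\Gamma(\tau,x,y)$ for $k\in\Z^N$, and $x\mapsto\Gamma(\cdot,x,\cdot)$ is continuous with values in $L^1((0,\infty)\times\R^N)$.
\item[(H3)] There is $r>0$ such that $\Gamma$ has a positive infimum on $\{a\le\tau\le r,\ |x-y|\le r\}$ for each $a\in(0,r)$.
\item[(H4)] $f\ge0$ is continuous and non-decreasing in $t$. It converges locally uniformly as $t\to\infty$ to some $f_\infty\not\equiv0$, and $f_\infty(x)\to0$ as $|x|\to\infty$.
\end{itemize}
Apart from the exclusion of $f\equiv0$, these follow from the general hypotheses of \cite[Section 1.4.1]{Du}. We call $f$ \emph{localized} if, for some constant $C$ and some ball $B\subset\R^N$,
\begin{equation}\label{loc}
f(t,x)\le C\one_B(x)+C\int_0^t\!\int_B\Gamma(\tau,x,y)\,dy\,d\tau .
\end{equation}
This covers sources with compact support in $x$, and those produced by a compactly supported infected population.

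Equation \eqref{cauchy} has a unique bounded continuous solution, which is the increasing limit of the Picard iterates started from $0$. It is non-decreasing in $t$ and converges locally uniformly to $u_\infty$ \cite[Theorems 3.3 and 3.4]{Di}. These facts also follow directly from Lemma \ref{kernel}(a) and \eqref{half} below.

\subsubsection{Results on the integral equations}

For $q=(s,p)\in\R\times\R^N$ and periodic $\phi\ge0$, set
\[
L_q\phi(x)=\int_0^\infty\!\int_{\R^N}\Gamma(\tau,x,y)e^{s\tau+p\cdot(x-y)}\phi(y)\,dy\,d\tau .
\]
This integral may diverge. We therefore let $L_{q,n}$ be the same operator with $\Gamma$ replaced by $\Gamma_n=\Gamma\one_{\{\tau\le n,\,|x-y|\le n\}}$, for $n\ge r$. Let $\lambda^{(n)}(q)$ be its principal eigenvalue in $C_{per}$, and define
\[
\lambda(q)=\sup_n\lambda^{(n)}(q)\in(0,\infty],\qquad \lambda_1=\lambda(0,0),\qquad \lambda_\star=\inf_{p\in\R^N}\lambda(0,p)\le\lambda_1 .
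\]
When $\lambda_1>1$, equation \eqref{entire} has a unique positive periodic stationary solution $U$ (Lemma \ref{stat}). In this case we set
\begin{gather*}
c^\star(e)=\inf\{c\ge0:\ \lambda(-\rho c,\rho e)\le1\text{ for some }\rho>0\}\in[0,\infty],\\
\cW=\{\omega\in\R^N:\ \omega\cdot e\le c^\star(e)\text{ for all }e\},\qquad
\cC=\{\omega\in\R^N:\ \omega\cdot e\le0\text{ whenever }c^\star(e)=0\}.
\end{gather*}
Under the assumptions of \cite{Du}, the numbers $\lambda_1$ and $c^\star(e)$ are the ones defined there (Lemma \ref{eig}(b)). Our first theorem answers Question \ref{q1}, equality cases included.

\begin{theorem}\label{thm:thr}
Let $u$ solve \eqref{cauchy}.
\begin{itemize}
\item[(i)] If $\lambda_\star>1$, then $u_\infty(x)-U(x)\to0$ as $|x|\to\infty$.
\item[(ii)] If $\lambda_1\le1$, then $u_\infty(x)\to0$ as $|x|\to\infty$.
\item[(iii)] If $\lambda_\star\le1<\lambda_1$, the cone $\cC$ has non-empty interior and is not $\R^N$. Let $|x_n|\to\infty$ and $x_n/|x_n|\to\omega$. If $\omega\in\inter\cC$, then $u_\infty(x_n)-U(x_n)\to0$. If $\omega\notin\cC$ and $f$ is localized, then $u_\infty(x_n)\to0$.
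\end{itemize}
Thus a localized outbreak propagates if and only if $\lambda_\star>1$, and fades out if and only if $\lambda_1\le1$. Moreover, when $\lambda_1>1$, the function $U$ is the only non-zero stationary solution of \eqref{entire} if and only if $\lambda_\star>1$.
\end{theorem}

Both $\lambda_1$ and $\lambda_\star$ are homogeneous of degree one in $\Gamma$. Hence the test $\lambda_1>1$ is correct for all positive multiples of $\Gamma$ exactly when $\lambda_\star=\lambda_1$. This is the optimal replacement for \eqref{sym}, and \eqref{sym} implies it (Remark \ref{rem:sym}). In the counterexample of \cite{Du}, $\lambda(0,p)=(\frac32-(p-1)^2)^{-1}$ wherever it is finite, so $\lambda_\star=\frac23$ and $\cC=(-\infty,0]$.

The next result describes the invasion at large times.

\begin{theorem}\label{thm:spread}
Assume $\lambda_1>1$ and let $u$ solve \eqref{cauchy}. Let $t_n\to\infty$, $|x_n|\to\infty$ and $x_n/t_n\to\omega$. If $\omega\in\inter\cW$, then $u(t_n,x_n)-U(x_n)\to0$. If $\omega\notin\cW$ and $f$ is localized, then $u(t_n,x_n)\to0$.
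\end{theorem}

We turn to Question \ref{q2}.

\begin{theorem}\label{thm:waves}
Assume $\lambda_1>1$, and let $e\in\mathbb S^{N-1}$, $c>0$. A traveling wave connecting $0$ to $U$ with direction $e$ and speed $c$ exists if and only if $c\ge c^\star(e)$. It is unique up to a shift in time. It is non-decreasing in $t$, and $u(t+k\cdot e/c,x+k)=u(t,x)$ for all $k\in\Z^N$.
\end{theorem}

Uniqueness holds in a much larger class. Nothing need be assumed behind the front, and no uniformity is needed ahead of it.

\begin{theorem}\label{thm:liou}
Let $e\in\mathbb S^{N-1}$, $c>0$, and let $u\not\equiv0$ be an entire solution such that
\begin{equation}\label{rays}
u\to0\ \text{ along every half-line of $\R^{N+1}$ on which }\ x\cdot e-ct\to+\infty .
\end{equation}
Then $\lambda_1>1$, $c\ge c^\star(e)$, and $u$ is one of the waves of Theorem \ref{thm:waves}.
\end{theorem}

Let us compare these statements with what is known for other periodic equations. Optimizing over exponential weights, as in $\lambda_\star$, is familiar for parabolic operators \cite{Na}. Vo and Xin \cite{VX} recently used it for nonlocal dispersal systems. They obtain persistence criteria away from the equality cases, and a Freidlin--G\"artner formula in the analogue of case (i). Spreading sets and pulsating waves for periodic recursions are due to Weinberger \cite{W}; see \cite{CDM} for waves with nonlocal dispersal. Uniqueness within the class of pulsating KPP fronts was proved by Hamel and Roques \cite{HRq} for reaction-diffusion equations; see \cite{HW} for critical fronts on lattices. These uniqueness proofs rest on precise tail asymptotics, which are not available under (H1)--(H3).

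Our substitute is a nonlinear version of the Choquet--Deny theorem \cite{CD}, valid for every positive entire solution (Proposition \ref{cd}). It is proved with a Doob transform. Martingale methods have a long history in related uniqueness problems \cite{Ha,ABM}. For spreading, we follow the large deviation approach initiated in \cite{GF}.

\begin{remark}
Hypothesis (H3) allows damped heat kernels, so the Fisher--KPP equation is a special case of \eqref{entire}. A one-dimensional transition front with global mean speed $c$ satisfies \eqref{rays}. Hamel and Rossi \cite{HRs} proved that such a front is a standard wave when $c>c^\star$, and conjectured this for $c=c^\star$. Theorem \ref{thm:liou} covers both cases. We claim no priority for this special case, in view of the work of Guo, Wang and Zhou \cite{GWZ} on the Hamel--Nadirashvili conjecture.
\end{remark}

\subsubsection{Application to a SIR model}

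Let $\alpha,\mu,S_0\in C_{per}$ be positive. Let $K\ge0$ satisfy $K(x+k,y+k)=K(x,y)$ for $k\in\Z^N$, and have a positive infimum on some set $\{|x-y|\le r\}$. Assume that $x\mapsto K(x,\cdot)$ is continuous in $L^1$. Solutions of \eqref{sir} are understood to be bounded, continuous and $C^1$ in $t$, with $S>0$ and $I\ge0$. Let $\lambda_1,\lambda_\star,c^\star,U$ correspond to \eqref{sirker}.

\begin{theorem}\label{thm:sir}
\begin{itemize}
\item[(i)] Let $(S,I)$ start from $(S_0,I_0)$, with $I_0\not\equiv0$ compactly supported, and let $S_\infty=\lim_{t\to\infty}S$. Then $\sup(S_\infty-S_0)<0$ if and only if $\lambda_\star>1$, and $S_\infty-S_0$ vanishes at infinity if and only if $\lambda_1\le1$.
\item[(ii)] Let $c>0$. There is a solution for $t\in\R$, with $I\not\equiv0$ and $(S-S_0,I)\to0$ uniformly as $x\cdot e-ct\to+\infty$, if and only if $\lambda_1>1$ and $c\ge c^\star(e)$. It is unique up to a shift in time, and $(S-S_0e^{-U},I)\to0$ uniformly as $x\cdot e-ct\to-\infty$.
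\end{itemize}
\end{theorem}

Section \ref{sec2} proves Theorems \ref{thm:thr} and \ref{thm:spread}. Section \ref{sec3} proves Theorems \ref{thm:waves} and \ref{thm:liou}. Section \ref{sec4} deals with the SIR system.

\section{The threshold phenomenon}\label{sec2}

We write $z=(t,x)$ and $G=\R\times\Z^N$. The open ball of $\R^{N+1}$ is $B(z,R)$, and $\|\cdot\|$ is the supremum norm. Set
\[
\cL w(z)=\int_0^\infty\!\int_{\R^N}\Gamma(\tau,x,y)w(t-\tau,y)\,dy\,d\tau,\qquad \cT w=\cL(g(w)),\qquad M=\max\{1,\|\cL1\|\}.
\]
Both operators preserve order, commute with translations by $G$, and are continuous under bounded pointwise convergence. Also, $\cL(\phi e^{-q\cdot z})=e^{-q\cdot z}L_q\phi$. A \emph{supersolution} is a bounded Borel function $u\ge0$ on $\R^{N+1}$ with $u\ge\cT u$. The solution of \eqref{cauchy}, extended by $0$ for $t<0$, is one.

\begin{lemma}\label{kernel}
\begin{itemize}
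\item[(a)] $\cL$ maps bounded subsets of $L^\infty$ to bounded, uniformly equicontinuous sets.
\item[(b)] For $k\ge1$ and $\delta>0$, there is a decomposition $\cL^k=\cA+\cB$ into operators with non-negative kernels such that
\[
\cB1\le\delta,\qquad \cA w(z)\le C\int_{z-E}w\quad(w\ge0),
\]
for some constant $C$ and compact set $E$. Given $\delta$ and $R$, one can take $E\subset[R,\infty)\times\R^N$ if $k$ is large.
\item[(c)] For each compact $E\subset(0,\infty)\times\R^N$ there are $k$ and $\eps>0$ such that $\cL^kw(z)\ge\eps\int_{z-E}w$ for $w\ge0$. The same constants work for all the kernels $\Gamma_n$.
\end{itemize}
\end{lemma}

\begin{proof}
By (H2), the functions $(\tau,y)\mapsto\Gamma(\tau,x,x-y)\one_{\{\tau>0\}}$ depend continuously and periodically on $x$ in $L^1(\R^{N+1})$. They form a compact set, on which translations act equicontinuously. This gives (a).

By the same compactness, $\min\{\Gamma_n,n\}\to\Gamma$ in $L^1$, uniformly in $x$. This gives (b) for $k=1$, say $\cL=\cA_1+\cB_1$. For general $k$, take $\cA=\cA_1^k$ and use $(\cL^k-\cA_1^k)1\le kM^{k-1}\|\cB_11\|$. Compactness also provides $s>0$ such that
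\begin{equation}\label{half}
\cL(e^{st})\le\tfrac12e^{st}.
\end{equation}
So the part of $\cL^k$ with time lag at most $R$ has mass at most $e^{sR}2^{-k}$. For large $k$ it can be moved into $\cB$.

Finally, (H3) gives a lower semicontinuous function $\Gamma_\flat\ge0$, positive on $O:=(0,r)\times\{|x|<r\}$, with $\Gamma_n(\tau,x,y)\ge\Gamma_\flat(\tau,x-y)$. Its $k$-fold convolution is lower semicontinuous and positive on $kO$, which contains $E$ for large $k$.
\end{proof}

A supersolution satisfies $u\ge\kappa(\|u\|)^k\cL^ku$, so (c) yields a weak Harnack inequality. If $F,F'$ are compact and all times in $F'$ are strictly smaller than all times in $F$, there is $\eps>0$ such that
\begin{equation}\label{harnack}
\inf_{z+F}u\ge\eps\int_{z+F'}u\qquad\text{for all }z .
\end{equation}

Entire solutions are bounded by $M\|g\|$ and are equicontinuous. Each is either zero or everywhere positive. Indeed, if $u(t_0,x_0)=0$, then $u=0$ for $t<t_0$ by \eqref{harnack}. Then \eqref{half} gives $u\le\cL^ku\le2^{-k}\|u\|e^{s(t-t_0)}$ for all $k$.

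\subsection{Approximation of the weighted eigenvalues}

We use the Krein--Rutman theorem \cite{KR} in the following form. If a compact positive operator on $C_{per}$ has a strongly positive power, then its spectral radius is an algebraically simple eigenvalue with a positive eigenfunction. By Lemma \ref{kernel}, applied to the relevant kernels, this covers $L_0$ and every $L_{q,n}$. Comparison with the eigenfunction gives
\begin{equation}\label{cw}
\min\frac{L_{q,n}\phi}{\phi}\le\lambda^{(n)}(q)\le\max\frac{L_{q,n}\phi}{\phi}\qquad\text{for all positive }\phi\in C_{per}.
\end{equation}
In particular, $\lambda^{(n)}$ is non-decreasing in $n$. The family $L_{q,n}$ is analytic in $q$, so its simple isolated eigenvalue $\lambda^{(n)}$ is smooth \cite[Chapter VII]{Ka}. We write $\Lambda_n=\ln\lambda^{(n)}$ and $\Lambda=\ln\lambda$.

\begin{lemma}\label{eig}
\begin{itemize}
\item[(a)] $\Lambda$ is convex and lower semicontinuous.
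\item[(b)] If $L_q$ has a positive eigenfunction in $C_{per}$, the eigenvalue is $\lambda(q)$.
\item[(c)] If $\lambda(q)\le1$, there is a periodic, locally integrable $\phi:\R^N\to[1,\infty]$ such that $h=\phi e^{-q\cdot z}$ satisfies $\cL h\le h$ everywhere. If $0\le w\le Ah$ for a constant $A$, then $\cT w(z)\to0$ uniformly as $q\cdot z\to+\infty$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Test \eqref{cw} with a weighted geometric mean of two eigenfunctions. H\"older's inequality shows that $\Lambda_n$ is convex, and $\Lambda=\sup_n\Lambda_n$.

(b) If $\phi$ is the eigenfunction, then $L_{q,n}\phi\to L_q\phi$ uniformly by Dini's theorem. Now use \eqref{cw}.

(c) Let $\phi_n$ be the principal eigenfunction of $L_{q,n}$ with minimum $1$. Evaluate $L_{q,n}^k\phi_n\le\phi_n$ at a minimum point. By Lemma \ref{kernel}(c), $\int_{[0,1]^N}\phi_n$ is bounded. Fatou's lemma shows that $\phi=\liminf\phi_n$ is locally integrable and that $L_q\phi\le\phi$. Finally, Lemma \ref{kernel}(b) gives, for every $\delta>0$,
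\[
\cT w(z)\le\delta\|g\|+CA\int_{z-E}h\le\delta\|g\|+C_\delta e^{-q\cdot z}.\qedhere
\]
\end{proof}

\begin{remark}\label{rem:sym}
Applying (b) to $\Gamma\one_{\{|x-y|\le n\}}$ shows that $\lambda(0,p)$ is the supremum of the principal eigenvalues of the kernels $V(x,y)e^{p\cdot(x-y)}\one_{\{|x-y|\le n\}}$. Under \eqref{sym}, the operators for $p$ and $-p$ are adjoint on the torus for the weight $a_2/a_1$. Then $\lambda(0,\cdot)$ is even and convex, so $\lambda_\star=\lambda_1$.
\end{remark}

Consider the concave function
\[
\Theta(b)=\inf_{q\in\R^{N+1}}\big(\Lambda(q)-q\cdot b\big),\qquad\text{and let}\quad D=\inter\{\Theta>-\infty\}.
\]
If $b\in O$ and $\delta$ is small, (H3) and \eqref{cw} with $\phi=1$ give $\lambda(q)\ge\eps\int_{B(b,\delta)}e^{q\cdot\zeta}d\zeta\ge\eps'e^{q\cdot b}$. Thus $O\subset D$. The same bound shows that $\lambda(0,p)\to\infty$ as $|p|\to\infty$, so the infimum defining $\lambda_\star$ is attained. Since $\Lambda(s,0)\le\Lambda(0)$ for $s\le0$, we have $D\subset(0,\infty)\times\R^N$. The function $\Theta$ is continuous on $D$, and the Fenchel--Moreau theorem gives
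\begin{equation}\label{fm}
\Lambda(q)=\sup_{b\in D}\big(\Theta(b)+q\cdot b\big).
\end{equation}
Here the supremum may be restricted to $D$ by concavity.

The next lemma is a lower bound of Cram\'er type. It is proved by the usual exponential tilting \cite{DZ}.

\begin{lemma}\label{cramer}
Let $b\in D$, $a<\Theta(b)$ and $\delta>0$. For all large $m$, and all $z$,
\[
\cL^m\one_{B(z-mb,m\delta)}(z)\ge e^{ma}.
\]
\end{lemma}

\begin{proof}
\emph{Step 1. Choice of the weight.} Let $\Phi_n(q)=\Lambda_n(q)-q\cdot b+\frac\delta2|q|$, and fix $R$ with $a+\frac\delta2R>\Lambda(0)$. By monotone convergence and compactness, there is $n$ such that $\Phi_n(q)>a+\frac\delta2|q|$ for $|q|\le R$. Since $\Phi_n(0)\le\Lambda(0)$, the minimum of $\Phi_n$ on this ball is attained at an interior point $q$. Put $b'=\nabla\Lambda_n(q)$. Whether or not $q=0$, minimality gives $|b'-b|\le\frac\delta2$ and $q\cdot(b-b')=\frac\delta2|q|$. Hence
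\[
\Lambda_n(q)-q\cdot b'=\Phi_n(q)>a .
\]

\emph{Step 2. Concentration.} Let $\cL_n$ be the operator with kernel $\Gamma_n$, and write $\cL_n^mw(z)=\int w(z-\zeta)\,\pi_{m,z}(d\zeta)$. For each $q'$, comparison with the eigenfunction gives
\[
\int e^{q'\cdot\zeta}\pi_{m,z}(d\zeta)=L_{q',n}^m1(x)=e^{m\Lambda_n(q')+O(1)},
\]
uniformly in $m$ and $z$. Fix $\eta>0$, and apply Chebyshev's inequality with $q'-q$ a small positive or negative multiple of each coordinate vector. We find that the probability measure proportional to $e^{q\cdot\zeta}\pi_{m,z}$ gives $B(mb',m\eta)$ a mass tending to $1$, uniformly in $z$. Therefore
\[
\pi_{m,z}\big(B(mb',m\eta)\big)\ge\exp\big(m(\Lambda_n(q)-q\cdot b'-\eta|q|)+O(1)\big).
\]
It remains to take $\eta<\delta/2$ small.
\end{proof}

\subsection{Long-time behavior of solutions of \eqref{cauchy}}

Let $\phi_0$ be the principal eigenfunction of $L_0$ with $\max\phi_0=1$. Thus $\cL\phi_0=\lambda_1\phi_0$.

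\begin{lemma}\label{stat}
If $\lambda_1\le1$, the only entire solution is $0$. If $\lambda_1>1$, there is a positive $U\in C_{per}$ with $\cT U=U$. Every entire solution is at most $U$, and every supersolution with positive infimum is at least $U$.
\end{lemma}

\begin{proof}
Let $u$ be an entire solution with $\beta=\sup u/\phi_0>0$. Then $u\le\cT(\beta\phi_0)\le\kappa(\beta\min\phi_0)\lambda_1\beta\phi_0$, which forces $\lambda_1>1$.

If $\lambda_1>1$, then $\cT(\eps\phi_0)\ge\eps\phi_0$ for small $\eps$, and the iterates of $\eps\phi_0$ increase to a solution $U$. The range of $U$ is compact in $(0,\infty)$ and $\kappa$ is strictly decreasing. So $\inf\cT(\beta U)/U>\beta$ for $0<\beta<1$, and $\sup\cT(\beta U)/U<\beta$ for $\beta>1$. The first inequality excludes $0<\inf u/U<1$ for a supersolution. The second excludes $\sup u/U>1$ for a solution.
\end{proof}

Suppose that $\lambda_1>1$. By \eqref{fm} at $q=0$, the open convex set $P=\{b\in D:\Theta(b)>0\}$ is not empty. It generates an open convex cone $\cK=\bigcup_{\theta>0}\theta P$, contained in $(0,\infty)\times\R^N$. Every outbreak fills this cone.

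\begin{prop}\label{invade}
Let $\lambda_1>1$, and let $u$ be a supersolution that is not zero almost everywhere. For every compact $E\subset\cK$,
\[
\liminf_{\theta\to\infty}\ \inf_{\theta E}u>0 .
\]
\end{prop}

\begin{proof}
By compactness and scaling, we may assume that $E$ is a closed ball in $P$. Choose $\delta>0$ so that its closed $\delta$-neighborhood $E'$ lies in $P$, and take $0<a<\min_{E'}\Theta$. Cover $E'$ by finitely many balls of radius $\delta/2$ centered in $E'$, and apply Lemma \ref{cramer} at their centers, with $\delta/2$. We obtain $m$ such that $\cL^m\one_{B(z-mb',m\delta)}(z)\ge e^{ma}$ for all $z$ and all $b'\in E'$.

If $b\in E$, each point of $B(z_0+mb,m\delta)$ is of the form $z_0+mb'$ with $b'\in E'$. Hence, whenever $\eta>0$ satisfies $\kappa(M^m\eta)\ge e^{-a}$,
\[
\cT^m\big(\eta\one_{B(z_0,m\delta)}\big)\ge e^{-ma}\eta\,\cL^m\one_{B(z_0,m\delta)}\ge\eta\one_{B(z_0+mb,m\delta)} .
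\]
By \eqref{harnack}, $u$ has a positive infimum on each compact subset of some half-space $\{t>t_0\}$. So we can take $\theta_0$ large and $\eta$ small such that $u\ge\eta$ on $B(\theta b,m\delta)$ for $b\in E$ and $\theta\in[\theta_0,\theta_0+m]$. Since $u\ge\cT^mu$, induction extends this bound to all $\theta\ge\theta_0$.
\end{proof}

We now identify the section $\cW_0=\{\omega:(1,\omega)\in\cK\}$, which is non-empty, open and convex.

\begin{lemma}\label{dual}
Let $\lambda_1>1$, $c\ge0$ and $\nu=(-c,e)$. The following are equivalent:
\begin{center}
(i) $c\ge c^\star(e)$;\qquad (ii) $\lambda(\rho\nu)\le1$ for some $\rho>0$;\qquad (iii) $\nu\cdot b\le0$ for all $b\in\cK$.
\end{center}
Moreover, $\inter\cW=\bigcup_{0<\theta\le1}\theta\cW_0$ and $\inter\cC=\bigcup_{\theta>0}\theta\cW_0$.
\end{lemma}

\begin{proof}
If (ii) holds and $b\in P$, then $0<\Theta(b)\le-\rho\nu\cdot b$. This gives (iii).

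If (iii) holds, the convex set $\{(\nu\cdot b,a):b\in D,\ a\le\Theta(b)\}$ misses $(0,\infty)^2$. By separation, there are $\rho_1,\rho_2\ge0$, not both zero, with $\rho_1\nu\cdot b+\rho_2\Theta(b)\le0$ on $D$. We have $\rho_2>0$, because $O\subset D$ contains points with $\nu\cdot b>0$. By \eqref{fm}, $\Lambda(\rho\nu)\le0$ for $\rho=\rho_1/\rho_2$, and $\rho\ne0$ since $\lambda_1>1$.

Condition (iii) says that $c\ge\sup_{\omega\in\cW_0}\omega\cdot e$. Therefore $c^\star(e)=\max\{0,\sup_{\omega\in\cW_0}\omega\cdot e\}$, and (i) is equivalent to (iii). It follows that $\cW$ is the closed convex hull of $\cW_0\cup\{0\}$, and that $\cC$ is the bipolar cone of $\cW_0$. The two unions in the statement are open convex sets with these closures, so they are the interiors.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:thr} and \ref{thm:spread}]
Given $|x_n|\to\infty$, choose $k_n\in\Z^N$ with $x_n-k_n\in[0,1)^N$. By Lemma \ref{kernel}(a) and (H4), the sequences $u(t_n+\cdot,k_n+\cdot)$ and $u_\infty(k_n+\cdot)$ are relatively compact for locally uniform convergence. Their limit points are entire solutions. If $\lambda_1\le1$ these vanish, which proves Theorem \ref{thm:thr}(ii). From now on $\lambda_1>1$.

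\medskip
\emph{Step 1. Convergence to $U$.} Let $x_n/t_n\to\omega\in\inter\cW$. By Lemma \ref{dual}, $(\theta,\omega)\in\cK$ for some $\theta\in(0,1]$. Proposition \ref{invade} gives $\eta>0$ such that, for each fixed $(t,x)$ and all large $n$,
\[
u(t_n+t,k_n+x)\ge u(\theta t_n+t,k_n+x)\ge\eta .
\]
By Lemma \ref{stat}, every limit point is $U$. Thus $u(t_n,x_n)-U(x_n)\to0$.

If $x_n/|x_n|\to\omega\in\inter\cC$, then $(\theta,\omega)\in\cK$ for some $\theta>0$. Now $u_\infty(k_n+x)\ge u(\theta|x_n|,k_n+x)\ge\eta$ for large $n$, and $u_\infty(x_n)-U(x_n)\to0$ in the same way.

\medskip
\emph{Step 2. Convergence to $0$.} Let $f$ satisfy \eqref{loc}, and suppose $c=c^\star(e)<\infty$. Lemmas \ref{dual} and \ref{eig}(c) provide $h=\phi e^{-\rho(x\cdot e-ct)}$ with $\cL h\le h$. Choose $A$ with $Ah\ge\|u\|+\|g\|+C$ on $X=[0,\infty)\times B$.

If a Picard iterate $w$ satisfies $w\le Ah$, then $g(w)+C\one_X\le Ah$. Outside $X$, the next iterate is therefore at most $\cL(g(w)+C\one_X)\le Ah$. On $X$ it is at most $\|u\|\le Ah$. Hence $u\le Ah$, and Lemma \ref{eig}(c) with (H4) gives
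\[
u(t,x)\to0\quad\text{uniformly as }x\cdot e-c^\star(e)t\to+\infty,\ t\ge0 .
\]
For $\omega\notin\cW$, apply this with $e$ such that $\omega\cdot e>c^\star(e)$. For $\omega\notin\cC$, apply it with $e$ such that $\omega\cdot e>0=c^\star(e)$.

By Lemma \ref{dual}, $c^\star(e)=0$ exactly when $\lambda(0,\rho e)\le1$ for some $\rho>0$. Since $\lambda_\star$ is attained, $\cC=\R^N$ if and only if $\lambda_\star>1$. This completes the proofs of (i), (iii) and Theorem \ref{thm:spread}.

\medskip
\emph{Step 3. Stationary solutions.} If $\lambda_\star>1$, then $0\in\inter\cC$, so $0\in\cW_0$. By Proposition \ref{invade}, a non-zero stationary solution has a positive infimum. It therefore equals $U$.

If $\lambda_\star\le1$, take $f=\eps f_0(x)$, with $f_0\ge0$ continuous, non-zero and compactly supported. By (iii), the corresponding $u_\infty$ takes the value $\frac12\min U$ at some point. Move that point into $[0,1]^N$ by an integer translation, and let $\eps\to0$. A subsequence converges to a stationary solution that is neither $0$ nor $U$.
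\end{proof}

\section{Traveling waves}\label{sec3}

Fix $e\in\mathbb S^{N-1}$ and $c>0$. Set
\[
\xi(z)=x\cdot e-ct,\qquad G_0=\{\gamma\in G:\xi(\gamma)=0\},\qquad \iota=(-1,0)\in G .
\]
Thus $\xi(\iota)=c>0$. We call a function $u$ \emph{monotone} if
\begin{equation}\label{mono}
u(z+\gamma)\ge u(z)\quad\text{for all }z\text{ and all }\gamma\in G\text{ with }\xi(\gamma)\le0 .
\end{equation}
Equivalently, $u$ is $G_0$-invariant and non-decreasing in $t$. The operator $\cT$ preserves this property.

\begin{lemma}\label{monwave}
Let $\lambda_1>1$. A monotone entire solution other than $0$ and $U$ is a traveling wave connecting $0$ to $U$.
\end{lemma}

\begin{proof}
Its locally uniform limits as $t\to\pm\infty$ are periodic stationary solutions, so each is $0$ or $U$ by Lemma \ref{stat}. As $u$ is neither $0$ nor $U$, the limits are $0$ at $-\infty$ and $U$ at $+\infty$. They are uniform in terms of $\xi$, because every $G_0$-orbit meets $\R\times[0,1]^N$.
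\end{proof}

\subsection{Existence and non-existence of traveling waves}

The construction uses a vanishing source, in the spirit of \cite{W}. It treats all speeds at once.

\begin{prop}\label{exist}
If $\lambda_1>1$ and $c\ge c^\star(e)$, there is a monotone traveling wave connecting $0$ to $U$. Conversely, if a non-zero entire solution satisfies \eqref{rays}, then $\lambda_1>1$ and $c\ge c^\star(e)$.
\end{prop}

\begin{proof}
\emph{Step 1. Existence.} Take $h=\phi e^{-\rho\xi}$ from Lemmas \ref{dual} and \ref{eig}(c). For $\eps\in(0,1)$, let $f_\eps=\eps\min\{1,\max\{-\xi,0\}\}$. The iterates of $w\mapsto\cT w+f_\eps$ started from $0$ increase, satisfy \eqref{mono}, and are bounded by $A=M\|g\|+1$. They are also bounded by $Ah$, since $h\ge1$ where $\xi\le0$ and $f_\eps=0$ elsewhere. Their limit $u_\eps$ is continuous, monotone, and solves $u_\eps=\cT u_\eps+f_\eps$.

By Lemma \ref{eig}(c), $u_\eps(t,0)\to0$ as $t\to-\infty$. As $t\to+\infty$, $u_\eps$ increases to a supersolution bounded below by $\eps$, hence by $U$. So $u_\eps(t_\eps,0)=U(0)/2$ for some $t_\eps$. Along a sequence $\eps\to0$, the functions $u_\eps(t_\eps+\cdot,\cdot)$ converge to a monotone entire solution with $u(0,0)=U(0)/2$. Lemma \ref{monwave} applies.

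\medskip
\emph{Step 2. Non-existence.} Let $u\not\equiv0$ satisfy \eqref{rays}. Lemma \ref{stat} gives $\lambda_1>1$. For $b\in\cK$, Proposition \ref{invade} gives $\liminf_{\theta\to\infty}u(\theta b)>0$, so $\xi(b)\le0$. By Lemma \ref{dual}, $c\ge c^\star(e)$. This step is also valid for $c=0$.
\end{proof}

\subsection{Monotonicity of waves}

Let $u$ be any positive entire solution, and fix $z_0\in\R^{N+1}$. The operator
\[
Qw=\frac{\cL(g(u)w)}{u}
\]
satisfies $Q1=1$. Let $(Z_j)_{j\ge0}$ be the Markov chain with transition operator $Q$ and $Z_0=z_0$, and let $(\mathcal F_j)$ be its filtration. For $w\ge0$,
\begin{equation}\label{qk}
\kappa(\|u\|)^k\cL^k(uw)\le u\,Q^kw\le\cL^k(uw).
\end{equation}
We use two standard facts \cite[Chapter 4]{Dur}. A non-negative supermartingale converges almost surely to a finite limit. If uniformly bounded random variables $X_j$ tend to $0$ almost surely, then so does $\mathbb E[X_j\mid\mathcal F_j]$.

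For another entire solution $v$, put $w_v=\min\{1,v/u\}$. Then $g(u)w_v\le g(v)$: use the monotonicity of $g$ where $v\ge u$, and that of $\kappa$ where $v<u$. Hence $Qw_v\le w_v$, and
\begin{equation}\label{W}
w_v(Z_j)\to W_v\ \text{ almost surely},\qquad \mathbb EW_v\le w_v(z_0).
\end{equation}

We first show that \eqref{harnack} can be reversed infinitely often along the chain.

\begin{lemma}\label{back}
For each $R>0$ there are a constant $C$ and a compact set $E\subset[R,\infty)\times\R^N$ such that, almost surely, $u(Z_j)\le C\int_{Z_j-E}u$ for infinitely many $j$.
\end{lemma}

\begin{proof}
Take $\cL^k=\cA+\cB$ as in Lemma \ref{kernel}(b), with $\cB1\le\frac1{16}$ and $E\subset[R,\infty)\times\R^N$. Fix $z$. By \eqref{qk}, there is a function $0\le\vartheta\le1$ such that $u(z)Q^kw(z)=\cL^k(\vartheta uw)(z)$ for all $w\ge0$. In particular, $\cL^k(\vartheta u)(z)=u(z)$. The Cauchy--Schwarz inequality gives, at $z$,
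\[
u\,Q^k(u^{-1/2})=\cA(\vartheta u^{1/2})+\cB(\vartheta u^{1/2})\le(M^k\cA u)^{1/2}+\tfrac14u^{1/2}.
\]
So $Q^k(u^{-1/2})\le a\,u^{-1/2}$, where $a=\frac14+(M^k\cA u/u)^{1/2}$. Consequently
\[
u(Z_{kn})^{-1/2}\prod_{i<n}a(Z_{ki})^{-1}
\]
is a non-negative supermartingale, and is almost surely bounded. As $u$ is bounded above, the products $\prod_{i<n}a(Z_{ki})$ stay away from $0$. Thus $a(Z_{ki})\ge\frac12$ infinitely often. At these points, $u\le16M^k\cA u$.
\end{proof}

This turns convergence along the chain into convergence on the strips $\Sigma_R=(-R,0)\times\R^N$.

\begin{lemma}\label{strip}
Let $\mathcal V$ be a countable set of entire solutions. Almost surely, for every integer $R\ge1$ there are $\gamma_n\in G$ and $m_n>0$ with the following properties.
\begin{itemize}
\item[(a)] On each compact subset of $\Sigma_R$, the sequence $u_n=u(\gamma_n+\cdot)/m_n$ is bounded in $L^1$ and bounded below by a positive constant.
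\item[(b)] For each $v\in\mathcal V$, $w_v(\gamma_n+\cdot)\to W_v$ almost everywhere in $\Sigma_R$.
\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{W} and the second fact recalled above, almost surely
\begin{equation}\label{osc}
\int|w_v(z)-w_v(Z_j)|\,Q^k(Z_j,dz)=\mathbb E\big[|w_v(Z_{j+k})-w_v(Z_j)|\ \big|\ \mathcal F_j\big]\underset{j\to\infty}{\longrightarrow}0
\end{equation}
for all $k$ and all $v\in\mathcal V$. Fix an outcome for which \eqref{W} and \eqref{osc} hold, and Lemma \ref{back} holds for every integer $R$. Given $R$, let $j_n\to\infty$ be the indices from that lemma. Choose $\gamma_n\in G$ with $Z_{j_n}-\gamma_n\in F_0:=\{0\}\times[0,1]^N$, and set $m_n=u(Z_{j_n})$.

Let $F\subset\Sigma_R$ be compact. It lies strictly before $F_0$ in time, so \eqref{harnack} bounds $\int_Fu_n$ from above. It lies strictly after $F_0-E$, so \eqref{harnack} and Lemma \ref{back} bound $\inf_Fu_n$ from below. This is (a).

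By this lower bound, \eqref{qk} and Lemma \ref{kernel}(c), there are $k$ and $\eps>0$ with
\[
Q^kw(Z_{j_n})\ge\eps\int_{\gamma_n+F}w\qquad\text{for all }w\ge0\text{ and all }n .
\]
Now \eqref{osc} shows that $w_v(\gamma_n+\cdot)\to W_v$ in $L^1(F)$. A diagonal extraction gives (b).
\end{proof}

For $\gamma\in G$, the translate $v=u(\cdot+\gamma)$ is an entire solution. We write $W_\gamma$ for the corresponding $W_v$.

\begin{prop}\label{cd}
Let $H$ be a countable subgroup of $G$. Almost surely, $\chi(\gamma)=W_\gamma/W_{-\gamma}$ defines a homomorphism from $H$ to the multiplicative group $(0,\infty)$, and $W_\gamma=\min\{1,\chi(\gamma)\}$. In particular,
\begin{equation}\label{cdineq}
u(z_0+\gamma)\ge u(z_0)\,\mathbb E\min\{1,\chi(\gamma)\}\qquad\text{for all }\gamma\in H .
\end{equation}
\end{prop}

\begin{proof}
Apply Lemma \ref{strip} to the translates of $u$ by $H$. Fix $\gamma\in H$, take $R$ large, and put $r_n(z)=u_n(z+\gamma)/u_n(z)$. For almost every $z$ such that $z,z+\gamma\in\Sigma_R$,
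\[
\min\{1,r_n(z)\}\to W_\gamma,\qquad \min\{1,1/r_n(z)\}\to W_{-\gamma}.
\]
By (a) and Fatou's lemma, $\liminf u_n(z)<\infty$ almost everywhere, while $\inf_nu_n(z+\gamma)>0$. So $W_\gamma>0$, and likewise $W_{-\gamma}>0$. Dividing the two limits gives $r_n(z)\to\chi(\gamma)$, and then $W_\gamma=\min\{1,\chi(\gamma)\}$.

The definition of $\chi$ does not involve $R$. Given $\gamma,\gamma'\in H$, take $R$ large and a typical $z$ such that $z$, $z+\gamma$ and $z+\gamma+\gamma'$ lie in $\Sigma_R$. Multiplying the ratios gives $\chi(\gamma+\gamma')=\chi(\gamma)\chi(\gamma')$. Finally, \eqref{cdineq} follows from \eqref{W}.
\end{proof}

\begin{prop}\label{monot}
Suppose that $u$ satisfies \eqref{rays}. Then $\chi(\gamma)<1$ almost surely whenever $\xi(\gamma)>0$, and $u$ is monotone.
\end{prop}

\begin{proof}
Let $\xi(\gamma)>0$. Since $\chi(j\gamma)=\chi(\gamma)^j$, inequality \eqref{cdineq} gives
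\[
u(z_0+j\gamma)\ge u(z_0)\,\mathbb P(\chi(\gamma)\ge1)\qquad\text{for all }j\ge1 .
\]
The left side tends to $0$ by \eqref{rays}, so $\chi(\gamma)<1$ almost surely.

Now let $\gamma\in G$ satisfy $\xi(\gamma)\le0$, and let $H$ be generated by $\gamma$ and $\iota$. For every $j\ge1$ we have $\xi(\iota-j\gamma)>0$, hence $\chi(\gamma)^j>\chi(\iota)>0$. Thus $\chi(\gamma)\ge1$ almost surely, and \eqref{cdineq} gives $u(z_0+\gamma)\ge u(z_0)$. The point $z_0$ was arbitrary.
\end{proof}

\subsection{Uniqueness of waves}

\begin{prop}\label{order}
Let $\lambda_1>1$, and let $u,v$ be monotone traveling waves connecting $0$ to $U$, with direction $e$ and speed $c$. If $v(z_0)<u(z_0)$ at some point $z_0$, then $v\le u$ everywhere.
\end{prop}

The chain provides slabs far ahead of the front in which $v<u$ outside a small set. A barrier then carries this inequality backward.

\begin{proof}
\emph{Step 1. Choice of the slabs.} Use the chain associated with $u$ and $z_0$. Let $\mathcal V$ consist of $v$ and the translates of $u$ by $\Z\iota$. By \eqref{W}, $W_v<1$ with positive probability. By Proposition \ref{monot}, $\chi_1:=\chi(\iota)<1$ almost surely. Fix an outcome with these two properties, for which Lemma \ref{strip} and Proposition \ref{cd} hold, and take $R>1/c$.

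The group $G_0$ contains an element with time component in $(0,1/c]$, so $\Sigma_R+G_0=\R^{N+1}$. All the functions involved are $G_0$-invariant. Hence (a) and (b) of Lemma \ref{strip} hold on the whole space. With $v_n=v(\gamma_n+\cdot)/m_n$, we get, for almost every $z$ and all $j\ge1$,
\begin{equation}\label{ratios}
\frac{v_n(z)}{u_n(z)}\to W_v<1,\qquad \frac{u_n(z+j\iota)}{u_n(z)}\to\chi_1^j .
\end{equation}
For a typical $z$ and every $j$, it follows that
\[
\liminf_n\frac{\|u\|}{m_n}\ge\liminf_nu_n(z-j\iota)\ge\chi_1^{-j}\inf_nu_n(z).
\]
Therefore $m_n\to0$. Put $a_n=\xi(\gamma_n)$.

We have $\cL\phi_0=\lambda_1\phi_0$ with $\lambda_1>1$, and $\kappa(u)\to1$ uniformly as $\xi\to+\infty$. By Lemma \ref{kernel}(b), there are $\delta\in(0,1)$, $\ell>0$ and $\xi_0$ such that
\begin{equation}\label{gain}
\cL\big(\kappa(u)\phi_0\one_{\{\xi\le\xi(z)+\ell\}}\big)(z)\ge\phi_0(x)+3\delta\qquad\text{if }\xi(z)\ge\xi_0 .
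\end{equation}
Apply Lemma \ref{strip}(a) on the compact set $\{\xi=\ell,\ x\in[0,1]^N\}$. By monotonicity, there is $c_0>0$ such that $u\ge c_0m_n$ on $\{\xi\le a_n+\ell\}$ for all $n$. Fix $\eta>0$, and set $\sigma_n=\eta c_0m_n$ and $\eps=\delta/(4M)$. Then
\begin{equation}\label{small}
\sigma_n\to0,\qquad \sigma_n\le\eta u\ \text{ on }\{\xi\le a_n+\ell\}.
\end{equation}

\medskip
\emph{Step 2. The exceptional set.} Define
\[
\Omega_n=\{a_n<\xi\le a_n+\ell,\ v>u\}\ \cup\ \{\xi>a_n+\ell,\ v>u+\eps\sigma_n\}.
\]
We claim that $\|\cL\one_{\Omega_n}\|\to0$. Let $F=[0,1]^{N+1}$ and $p_{n,j}=|\Omega_n\cap(\gamma_n+j\iota+F)|$ for $j\in\Z$. The $G_0$-translates of these cubes tile $\R^{N+1}$, and $\Omega_n$ is $G_0$-invariant. By Lemma \ref{kernel}(b), it suffices to prove that $\sup_jp_{n,j}\to0$.

We have $p_{n,j}=0$ for all $j$ below a bound independent of $n$. For each fixed $j$, $p_{n,j}\to0$ by \eqref{ratios}. Let $J\ge1$ be so large that $\xi>\ell$ on $J\iota+F$. Since $v$ is monotone,
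\[
\sup_{j\ge J}p_{n,j}\le\big|\{z\in F:\ v_n(z+J\iota)>\eps\eta c_0\}\big| .
\]
By \eqref{ratios}, for almost every $z$ we have $v_n(z+J\iota)\le\chi_1^Ju_n(z)$ for large $n$. As $(u_n)$ is bounded in $L^1(F)$, Markov's inequality gives $\limsup_n\sup_{j\ge J}p_{n,j}\le C\chi_1^J$, with $C$ independent of $J$. Letting $J\to\infty$ proves the claim.

\medskip
\emph{Step 3. The barrier.} The function
\[
d=\cL\Big(\big[\kappa(u)-\kappa((1+\eta)u)\big]u\Big)\ge0
\]
does not depend on $n$. On each half-space $\{\xi\le a\}$, $u$ stays in a compact subset of $(0,\infty)$. By (H1) and (H3), $d\ge d_0>0$ on $\{\xi\le\xi_0\}$. Take any $n$ so large that $3\sigma_n\le d_0$ and $\cL\one_{\Omega_n}\le\delta/4$, and set
\[
\psi=\begin{cases}2\delta&\text{on }\Omega_n,\\ -\phi_0&\text{on }\{\xi\le a_n+\ell\}\setminus\Omega_n,\\ 2\eps&\text{on }\{\xi>a_n+\ell\}\setminus\Omega_n.\end{cases}
\]
Its positive part satisfies $\cL\psi_+\le2\eps M+\delta^2/2\le\delta$.

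For $\beta\ge1+2\eta$, let $\bar u=\beta u+\sigma_n\psi$. By \eqref{small}, $\bar u\ge(1+\eta)u$. For large $\beta$ we have $v\le\bar u$. Indeed, $v\le2\eps\sigma_n\le\sigma_n\psi$ when $\xi$ is large, and $u$ has a positive infimum on the remaining half-space. Let $\beta\ge1+2\eta$ be the least number with $v\le\bar u$.

Since $g(\bar u)=\kappa(u)\bar u-[\kappa(u)-\kappa(\bar u)]\bar u$, we have $v\le\cT\bar u\le\beta u+\sigma_n\cL(\kappa(u)\psi)-d$. In other words,
\begin{equation}\label{gap}
\bar u-v\ge\sigma_n\big(\psi-\cL(\kappa(u)\psi)\big)+d .
\end{equation}
We check that $\bar u-v\ge\eps\sigma_n$ everywhere.
\begin{itemize}
\item On $\{\xi\le\xi_0\}$, \eqref{gap} gives $\bar u-v\ge d_0-2\sigma_n\ge\sigma_n$.
\item On $\{\xi_0\le\xi\le a_n\}$, use the global inequality $\kappa(u)\psi\le\psi_++\one_{\Omega_n}-\kappa(u)\phi_0\one_{\{\xi\le a_n+\ell\}}$. With \eqref{gain}, it gives $\cL(\kappa(u)\psi)\le-\phi_0-\delta=\psi-\delta$. So $\bar u-v\ge\delta\sigma_n$.
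\item On $\Omega_n$, $\cL(\kappa(u)\psi)\le\delta=\psi-\delta$. Again $\bar u-v\ge\delta\sigma_n$.
\item On $\{a_n<\xi\le a_n+\ell\}\setminus\Omega_n$, we have $v\le u$. So $\bar u-v\ge\eta u\ge\sigma_n$.
\item On $\{\xi>a_n+\ell\}\setminus\Omega_n$, we have $v\le u+\eps\sigma_n$ and $\bar u\ge u+2\eps\sigma_n$.
\end{itemize}
As $u$ is bounded, the minimality of $\beta$ forces $\beta=1+2\eta$. Hence $v\le(1+2\eta)u+2\sigma_n$. Let $n\to\infty$, and then $\eta\to0$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:waves} and \ref{thm:liou}]
Every traveling wave satisfies \eqref{rays}, so Proposition \ref{exist} gives the range of speeds. By Propositions \ref{exist} and \ref{monot} and Lemma \ref{monwave}, every non-zero entire solution satisfying \eqref{rays} is a monotone traveling wave connecting $0$ to $U$.

Let $u,v$ be two such waves. By Proposition \ref{order}, the closed sets
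\[
\{s\in\R:\ v(\cdot+s,\cdot)\le u\}\qquad\text{and}\qquad\{s\in\R:\ v(\cdot+s,\cdot)\ge u\}
\]
cover $\R$. Neither is all of $\R$, since that would give $u\ge U$ or $u\le0$. So both are non-empty. As $\R$ is connected, they meet, and $u$ is a time shift of $v$.
\end{proof}

\section{Application to the SIR model \eqref{sir}}\label{sec4}

The functions in \eqref{sirker} satisfy (H1)--(H3). We recall the classical change of unknown \cite{Di,Du}, to check that it needs no symmetry or decay.

\begin{proof}[Proof of Theorem \ref{thm:sir}]
In case (i), let $t_0=0$. In case (ii), let $t_0=-\infty$ and $I_0=0$. Given a solution, put $u=\ln(S_0/S)$ and $J(t,x)=\int_{t_0}^tI(s,x)\,ds$. Integrating \eqref{sir} in time gives
\begin{equation}\label{uj}
u=\alpha(x)\int_{\R^N}K(x,y)J(t,y)\,dy,\qquad \partial_tJ+\mu J=S_0g(u)+I_0 .
\end{equation}
In particular $J$ is bounded, and
\begin{equation}\label{J}
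J(t,x)=\int_0^{t-t_0}e^{-\mu(x)\tau}\big[S_0(x)g(u(t-\tau,x))+I_0(x)\big]\,d\tau .
\end{equation}

\emph{Step 1. The threshold.} In case (i), $u$ solves \eqref{cauchy} with $f=\cL(\one_{\{t\ge0\}}I_0/S_0)$. This source is localized, and it satisfies (H4) by Lemma \ref{kernel}. We have $S_\infty=S_0e^{-u_\infty}$, where $u_\infty$ is continuous, and positive by \eqref{harnack}. So (i) follows from Theorem \ref{thm:thr}.

\medskip
\emph{Step 2. The waves.} In case (ii), $u$ is a non-zero entire solution satisfying \eqref{rays}, and it determines $(S,I)$ through \eqref{J}. Theorems \ref{thm:waves} and \ref{thm:liou} give necessity and uniqueness.

Conversely, let $u$ be the wave of Theorem \ref{thm:waves}. Define $J$ by \eqref{J}, and set $S=S_0e^{-u}$ and $I=\partial_tJ$. Then \eqref{uj} holds, and $I$ is bounded and continuous. Differentiating \eqref{uj} in $t$ gives \eqref{sir}. Finally,
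\[
I(t,x)=S_0(x)\int_0^\infty\mu(x)e^{-\mu(x)\tau}\big[g(u(t,x))-g(u(t-\tau,x))\big]\,d\tau .
\]
This function is non-negative and non-zero, because $u$ is non-decreasing in $t$ and goes from $0$ to $U$. Splitting the integral at a large fixed $\tau$ shows that $I\to0$ uniformly as $\xi\to\pm\infty$. The limits of $S$ follow from those of $u$.
\end{proof}

\end{document}
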